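\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ninv}{(\mathrm N^{-1})}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:\ }

\begin{document}

\title[The zero set of the Jacobian]{The zero set of the Jacobian without bounded multiplicity: sharp integrability of the distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in W^{1,n}_{\loc}(\Omega,\rn)$ be a nonconstant mapping of finite distortion. Koskela and Mal\'y proved that $J_f>0$ a.e.\ if the outer distortion $K_O$ lies in $L^{1/(n-1)}_{\loc}$ and the multiplicity of $f$ is essentially bounded. We show that without the assumption on the multiplicity the sharp exponent is $n-1$. If $K_O\in L^{n-1}_{\loc}$, or merely if the inner distortion is locally integrable, then $J_f>0$ a.e.\ and $f$ is a local homeomorphism outside a closed null set. On the other hand, we construct a nonconstant Lipschitz mapping of a cube which vanishes on one half of the cube and has $K_O\in L^p$ for all $p<n-1$.
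\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question whether a mapping of finite distortion can compress a set of positive volume into a null set. Let $\Omega\subset\rn$, $n\ge2$, be a domain. A mapping $f\in W^{1,1}_{\loc}(\Omega,\rn)$ has \emph{finite distortion} if $J_f\in L^1_{\loc}$, $J_f\ge0$ a.e., and $Df=0$ a.e.\ on $\{J_f=0\}$. Its outer and inner distortion functions are
$$
K_O=\frac{|Df|^n}{J_f}\qquad\text{and}\qquad K_I=\frac{|\cof Df|^n}{J_f^{\,n-1}}
$$
on $\{J_f>0\}$, and they are set equal to $1$ elsewhere. We use the operator norm, so that
\begin{equation}\label{KK}
K_O^{1/(n-1)}\le K_I\le K_O^{n-1}.
\end{equation}
The mapping satisfies the Lusin $\Ninv$ condition if preimages of null sets are null. This is equivalent to $J_f>0$ a.e., which is a basic requirement on deformations in Nonlinear Elasticity \cite{B1,B2}.

Nonconstant mappings of bounded distortion satisfy $\Ninv$, see \cite{Re}. For unbounded distortion the main result is due to Koskela and Mal\'y \cite{KM} (see also \cite[Theorem 4.13]{HK}). They proved that a nonconstant continuous mapping of finite distortion has $J_f>0$ a.e.\ provided that $K_O\in L^{1/(n-1)}_{\loc}$ and that \emph{its multiplicity is essentially bounded}. Under the same assumption on the multiplicity, the fibres of a nonconstant $W^{1,n}$ mapping with $K_O\in L^p_{\loc}$, $p\ge\frac1{n-1}$, even have zero $\frac n{p+1}$-dimensional Hausdorff measure, see \cite{HM} and \cite[Theorem 1.1]{KO}.

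For $f\in W^{1,n}_{\loc}$ and $K_O\in L^p_{\loc}$ with $p>n-1$, the multiplicity is automatically locally bounded, because $f$ is discrete and open by Villamor and Manfredi \cite{VM}. In the plane this holds also for $p=1$ by Iwaniec and \v Sver\'ak \cite{IS}. At the other end of the scale, the mapping
\begin{equation}\label{trivial}
x\mapsto \max\{x_1,0\}\,(1,x_2,\dots,x_n)
\end{equation}
vanishes on a half-space and has $K_O\in L^p_{\loc}$ for $p<\frac1{n-1}$. This settles the planar case, but for $n\ge 3$ it leaves the range
$$
\tfrac1{n-1}\le p\le n-1 .
$$
In this range discreteness fails, by examples of Ball \cite{B2} for $p<n-1$ and of Hencl and Rajala \cite{HR} for $p=n-1$. To our knowledge, it has remained open whether the assumption on the multiplicity is needed there. We answer this question for all exponents.

\begin{thm}\label{main}
Let $n\ge2$ and let $\Omega\subset\rn$ be a domain. Let $f\in W^{1,n-1}_{\loc}(\Omega,\rn)$ be a nonconstant mapping of finite distortion with $\cof Df\in L^{n/(n-1)}_{\loc}$, and assume that $K_I\in L^1_{\loc}(\Omega)$. Then $J_f>0$ a.e., and $f$ satisfies the Lusin $\Ninv$ condition.

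If in addition $f\in W^{1,n}_{\loc}(\Omega,\rn)$, then its continuous representative is a local homeomorphism outside a relatively closed set of measure zero.
\end{thm}

By \eqref{KK}, this covers all $W^{1,n}_{\loc}$ mappings of finite distortion with $K_O\in L^{n-1}_{\loc}$. Below this exponent even unique continuation from open sets fails.

\begin{thm}\label{example}
Let $n\ge3$ and let $Z$ be a nonempty proper closed subset of $[0,1]^{n-1}$. There is a Lipschitz mapping of finite distortion $f\colon[0,1]^n\to\rn$ such that
\begin{enumerate}[(i)]
\item $f=0$ on $Z\times[0,1]$, and $J_f>0$ a.e.\ outside this set;
\item $K_O\in L^p((0,1)^n)$ for all $p<n-1$, and $K_I\in L^q((0,1)^n)$ for all $q<1$;
\item $\#f^{-1}(y)\le C(n)\log^{2n}\bigl(e+\frac1{|y|}\bigr)$ for every $y\ne0$.
\end{enumerate}
\end{thm}

Taking $Z=[0,\frac12]\times[0,1]^{n-2}$, and using \eqref{trivial} for $n=2$, we obtain the following characterization.

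\begin{cor}\label{dichotomy}
Let $n\ge2$ and $p>0$. Consider all nonconstant $W^{1,n}_{\loc}$ mappings of finite distortion on domains in $\rn$ with $K_O\in L^p_{\loc}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $p\ge n-1$;
\item each of these mappings has $J_f>0$ a.e.;
\item none of these mappings is constant on a nonempty open set.
\end{enumerate}
For $K_I$ in place of $K_O$, the same holds with $p\ge1$ in {\rm(i)}.
\end{cor}

A few remarks on the assumptions are in order. The multiplicity in Theorem \ref{example} is integrable to every power, and it is infinite at only one value. So the boundedness in \cite{KM} cannot be relaxed to any $L^s$ condition with $s<\infty$. The same applies to the estimate of fibres quoted above: for $p<n-1$ a fibre may have any Hausdorff dimension between $1$ and $n$. In Theorem \ref{main}, the Sobolev exponent $n-1$ and the integrability of the cofactors are used only to guarantee the divergence identities \eqref{div}. Our results are sharp in the scale of Lebesgue spaces; we do not determine the optimal Orlicz condition.

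In the Preliminaries we show that the $n$-th root of a weighted multiplicity function belongs to $W^{1,n}(\rn)$. This replaces the bound on the multiplicity in the proof of Theorem \ref{main}, which is given in Section \ref{sec:positive}. Section \ref{sec:example} contains the construction for Theorem \ref{example}. In Section \ref{sec:calcvar} we apply Theorem \ref{main} to polyconvex energies that may stay bounded as $Df\to0$.

\section{Preliminaries}

We write $\fint_A$ for the mean value over $A$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Area formula}
Let $f$ be a mapping of finite distortion, and fix Borel representatives of $f$ and $Df$. There is a Borel set $\Omega_0\subset\Omega$ of full measure which is a countable union of sets on which $f$ is Lipschitz. We put
$$
P=\{x\in\Omega_0:\ J_f(x)>0\}.
$$
Then $Df=0$ a.e.\ outside $P$. The area formula (see \cite[Theorem A.35]{HK}) gives
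\begin{equation}\label{area}
\int_P h\,J_f\,dx=\int_{\rn}\sum_{x\in P\cap f^{-1}(y)}h(x)\,dy
\end{equation}
for every Borel function $h$ such that $h\ge 0$ or $hJ_f\in L^1(P)$. In particular,
\begin{equation}\label{nullP}
|P\cap f^{-1}(E)|=0\quad\text{whenever }|E|=0 .
\end{equation}

\subsection{Divergence identities}
If $f\in W^{1,n-1}_{\loc}(\Omega,\rn)$ and $\cof Df\in L^{n/(n-1)}_{\loc}$, then
\begin{equation}\label{div}
\int_\Omega \eta\,(\Div g)(f)\,J_f\,dx=-\int_\Omega g(f)\cdot(\cof Df\,\nabla\eta)\,dx
\end{equation}
for all $\eta\in C^\infty_c(\Omega)$ and $g\in C^\infty_c(\rn,\rn)$. This is a theorem of M\"uller, Qi and Yan \cite[Theorem 3.2]{MQY}. For $f\in W^{1,n}_{\loc}$ it follows from the Piola identity by smooth approximation.

\subsection{Poincar\'e inequality and the maximal function}
Let $B$ be a ball of radius $r$, let $\psi\in W^{1,1}(B)$, and let $A_0,A_1\subset B$ have positive measure. Comparing both means below with the mean over $B$, we get from the Poincar\'e inequality
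\begin{equation}\label{poincare}
\Bigl|\fint_{A_0}\psi-\fint_{A_1}\psi\Bigr|\le\frac{C(n)\,r}{\min\{|A_0|,|A_1|\}}\int_B|\nabla\psi| .
\end{equation}

Let $0\le u\in W^{1,n}(\rn)$. The maximal function $Mu(y)=\sup_{R>0}\fint_{B(y,R)}u$ is defined at every point and is lower semicontinuous. By a theorem of Kinnunen \cite{Ki}, it belongs to $W^{1,n}(\rn)$. The Poincar\'e inequality in $L^n$ shows that
\begin{equation}\label{avg}
\fint_{B(y,R)}u^n\le C(n)\Bigl(Mu(y)^n+\int_{\rn}|\nabla u|^n\Bigr)\quad\text{for all }y\in\rn,\ R>0 .
\end{equation}

\subsection{Sobolev regularity of the multiplicity}
In the next lemma we push a cut-off function forward by $f$. This is a classical device for quasiregular mappings, see \cite[Chapter 14]{HKM}. Related Caccioppoli type estimates for unbounded distortion can be found in \cite{OZ,Ra}.

\begin{lemma}\label{mult}
Let $f$ be a mapping of finite distortion which satisfies \eqref{div} and has $K_I\in L^1_{\loc}(\Omega)$. Let $0\le\zeta\in C_c^\infty(\Omega)$ and
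$$
N(y)=\sum_{x\in P\cap f^{-1}(y)}\zeta(x)^n .
$$
Then $u=N^{1/n}$ belongs to $W^{1,n}(\rn)$ and $\int_{\rn}|\nabla u|^n\le\int_PK_I|\nabla\zeta|^n$.
\end{lemma}

\begin{proof}
With sums over $x\in P\cap f^{-1}(y)$, set
$$
V(y)=n\sum\zeta^{n-1}(Df)^{-T}\nabla\zeta,\qquad G(y)=\sum|(Df)^{-1}|^n|\nabla\zeta|^n .
$$
On $P$ we have $\cof Df=J_f\,(Df)^{-T}$ and $K_I=|(Df)^{-1}|^nJ_f$. Hence \eqref{area} gives $N\in L^1(\rn)$ and $\int G=\int_PK_I|\nabla\zeta|^n$. By H\"older's inequality for sums, the series defining $V$ converges absolutely a.e., and
$$
|V|\le nN^{\frac{n-1}n}G^{\frac1n}\in L^1(\rn).
$$
By \eqref{area}, the identity \eqref{div} with $\eta=\zeta^n$ reads $\int N\Div g=-\int V\cdot g$. Thus $N\in W^{1,1}(\rn)$ and $\nabla N=V$. The functions $u_\ep=(N+\ep)^{1/n}-\ep^{1/n}$ therefore satisfy $|\nabla u_\ep|\le G^{1/n}$. They converge to $u$ in $L^n(\rn)$ as $\ep\to0$, and the lemma follows.
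\end{proof}

\section{Proof of Theorem \ref{main}: $\Ninv$ condition and local invertibility}\label{sec:positive}

\subsection{Positivity of the Jacobian}

\begin{proof}[Proof of Theorem \ref{main}: $\Ninv$ condition]
It is enough to prove that for every ball $B\subset\subset\Omega$
\begin{equation}\label{claim}
|B\cap P|>0\quad\Longrightarrow\quad|B\setminus P|=0 .
\end{equation}
Indeed, $\Omega$ is connected, so \eqref{claim} implies that $P$ is null or has full measure. In the first case $Df=0$ a.e.\ and $f$ is constant. In the second case $J_f>0$ a.e., and $\Ninv$ follows from \eqref{nullP}.

\step{Step 1. Outline of the proof and the basic estimate}
As in \cite{KM}, we compose $f$ with test functions and use the Poincar\'e inequality at a point of density of $\{J_f=0\}$. For this we need to bound averages of the multiplicity over arbitrarily small balls in the target. We show that such a bound holds at $f(x)$ for a.e.\ $x$, although we do not yet know that $f$ satisfies $\Ninv$.

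Fix a ball $B\subset\subset\Omega$ with $|B\cap P|>0$, and fix $0\le \zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $B$. Let $N$ and $u$ be as in Lemma \ref{mult}, and put $w=1+Mu$. In this proof the constants may depend on $n$, $f$, $B$ and $\zeta$. By \eqref{avg},
\begin{equation}\label{Nw}
\fint_{B(y,R)}N\le Cw(y)^n\quad\text{for all }y\in\rn,\ R>0 .
\end{equation}

Let $\varphi\in C^1(\rn)$ be bounded with bounded gradient. Then $\nabla(\varphi\circ f)=0$ a.e.\ outside $P$, while on $P$
$$
|\nabla(\varphi\circ f)|\le K_O^{1/n}\,|\nabla\varphi(f)|\,J_f^{1/n}\le K_I^{\frac{n-1}n}\,|\nabla\varphi(f)|\,J_f^{1/n}.
$$
Let $B'\subset B$ be a ball of radius $r$, and let $A_0,A_1\subset B'$ have positive measure. From \eqref{poincare}, H\"older's inequality and \eqref{area} we obtain
\begin{equation}\label{key}
\Bigl|\fint_{A_0}\varphi\circ f-\fint_{A_1}\varphi\circ f\Bigr|
\le\frac{Cr}{\min\{|A_0|,|A_1|\}}\Bigl(\int_{B'\cap P}K_I\Bigr)^{\frac{n-1}n}\Bigl(\int_{\rn}|\nabla\varphi|^nN\Bigr)^{\frac1n}.
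\end{equation}

\step{Step 2. The function $w\circ f$ is finite a.e.\ in $B$}
Let $\psi_k=\min\{\log w,k\}$ and $\psi_{k,\ep}=\psi_k*\omega_\ep$, where $\omega_\ep$ is a standard radial mollifier. We have $|\nabla\psi_k|\le|\nabla w|/w$. Jensen's inequality, Fubini's theorem and \eqref{Nw} give
\begin{equation}\label{logw}
\int_{\rn}|\nabla\psi_{k,\ep}|^nN\le\int_{\rn}\frac{|\nabla w|^n}{w^n}\,(N*\omega_\ep)\le C\int_{\rn}|\nabla w|^n\le C,
\end{equation}
uniformly in $k$ and $\ep$.

Since $w<\infty$ a.e., \eqref{nullP} provides a set $A\subset B\cap P$ of positive measure on which $w\circ f$ is bounded. By \eqref{nullP} we also have $\psi_{k,\ep}\circ f\to\psi_k\circ f$ a.e.\ in $A$ as $\ep\to0$, and $0\le\psi_{k,\ep}\le k$. We apply \eqref{key} with $B'=A_1=B$ and $A_0=A$, and use \eqref{logw}. This yields
$$
\limsup_{\ep\to0}\fint_B\psi_{k,\ep}\circ f\le\fint_A\log w\circ f+C,
$$
where the right-hand side is finite and independent of $k$. As $\psi_k$ is lower semicontinuous, the inequality $\liminf_{\ep\to0}\psi_{k,\ep}(y)\ge\psi_k(y)$ holds at \emph{every} $y$. Fatou's lemma and monotone convergence now show that $\log w\circ f\in L^1(B)$.

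\step{Step 3. Fibres have measure zero}
Suppose that $A_1=B\cap f^{-1}(y_0)$ has positive measure. Then $w(y_0)<\infty$ by Step 2. Since $|B\cap P|>0$, it follows from \eqref{nullP} that $A_0=\{x\in B:|f(x)-y_0|>\ep\}$ has positive measure for some $\ep>0$.

Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,\frac12)$, and set
$$
\varphi_j(y)=\frac1j\sum_{i=j+1}^{2j}\chi\bigl(2^i(y-y_0)\bigr).
$$
The gradients of the summands are supported in nonoverlapping annuli, so \eqref{Nw} gives
$$
\int_{\rn}|\nabla\varphi_j|^nN\le Cj^{1-n}w(y_0)^n\to0 .
$$
For large $j$ we have $\varphi_j\circ f=1$ on $A_1$ and $\varphi_j\circ f=0$ on $A_0$. This contradicts \eqref{key} with $B'=B$.

\step{Step 4. Contradiction at a point of density}
Assume that $|B\setminus P|>0$. By Step 2 there is $\lambda<\infty$ such that
$$
E=\{x\in B\setminus P:\ w(f(x))\le\lambda\}
$$
has positive measure. By the Lebesgue differentiation theorem we can choose a point of density $x_0\in E$ of $E$ such that the balls $B_r=B(x_0,r)$ satisfy
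\begin{equation}\label{small}
\lim_{r\to0}r^{-n}\int_{B_r\cap P}K_I=0 .
\end{equation}
Let $r$ be so small that $B_r\subset B$ and $|E\cap B_r|\ge\frac12|B_r|$. Consider the probability measure
$$
\mu(S)=\frac{|E\cap B_r\cap f^{-1}(S)|}{|E\cap B_r|},
$$
which has no atoms by Step 3. Let $R_0<\infty$ be the infimum of the radii of balls with $\mu$-measure greater than $\frac12$. Any two such balls intersect. If $R_0$ were zero, a sequence of them would therefore shrink to an atom. Hence $R_0>0$.

Take a ball of radius $2R_0$ with $\mu$-measure greater than $\frac12$, and cover it by $C(n)$ balls of radius $R_0/10$. One of these has $\mu$-measure at least $c(n)$, and in particular it contains a point $y_0\in f(E)$. For $R=R_0/5$ we get
$$
w(y_0)\le\lambda,\qquad\mu(B(y_0,R))\ge c(n),\qquad\mu(B(y_0,2R))\le\tfrac12 .
$$
Consequently both sets
$$
A_1=E\cap B_r\cap f^{-1}(B(y_0,R)),\qquad A_0=(E\cap B_r)\setminus f^{-1}(B(y_0,2R))
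$$
have measure at least $cr^n$. For $\varphi(y)=\chi\bigl(\frac{y-y_0}{2R}\bigr)$ we have $\varphi\circ f=1$ on $A_1$ and $\varphi\circ f=0$ on $A_0$. Moreover, $\int|\nabla\varphi|^nN\le C\lambda^n$ by \eqref{Nw}. Thus \eqref{key} with $B'=B_r$ gives
$$
1\le C\lambda\Bigl(r^{-n}\int_{B_r\cap P}K_I\Bigr)^{\frac{n-1}n}
$$
with $C$ independent of $r$. This contradicts \eqref{small} and proves \eqref{claim}.
\end{proof}

\subsection{Local invertibility}
A mapping of finite distortion in $W^{1,n}_{\loc}$ has a continuous representative, and this representative is differentiable a.e., see \cite{VG} and \cite[Chapter 2]{HK}. We combine this fact with the degree argument of Fonseca and Gangbo \cite{FG}.

\begin{proof}[Proof of Theorem \ref{main}: local invertibility]
The set where $f$ fails to be a local homeomorphism is relatively closed. By the first part and invariance of domain, it suffices to show that $f$ is injective near each point $x_0$ at which $f$ is differentiable with $J_f(x_0)>0$.

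For a small ball $U\subset\subset\Omega$ centred at $x_0$ we have $f(x_0)\notin f(\partial U)$ and $\deg(f,U,f(x_0))=1$. Let $V$ be a ball centred at $f(x_0)$ that misses $f(\partial U)$. The integral formula for the degree of a continuous $W^{1,n}$ mapping \cite[Chapter 5]{FG} gives $\int_U\varphi(f)J_f=\int_V\varphi$ for all $\varphi\in C_c(V)$. By \eqref{area}, a.e.\ $y\in V$ thus has exactly one preimage $h(y)$ in $U\cap P$.

Given $g\in C_c^\infty(V,\rn)$, choose $\eta\in C_c^\infty(U)$ with $\eta(x)=x_i$ near the compact set $\overline U\cap f^{-1}(\spt g)$. Then \eqref{div} and \eqref{area} give
$$
\int_Vh_i\Div g\,dy=-\int_Vg\cdot\bigl(Df(h)\bigr)^{-T}e_i\,dy .
$$
Hence $Dh=(Df\circ h)^{-1}$ in the weak sense, $J_h>0$ a.e., and $\int_V|Dh|^n\le\int_UK_I<\infty$. So $h$ is a $W^{1,n}$ mapping of finite distortion, and we may take it continuous. By \eqref{nullP} and the first part of the theorem, $h(f(x))=x$ a.e.\ in the open set $U\cap f^{-1}(V)$. By continuity this holds everywhere in that set, so $f$ is injective there.
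\end{proof}

\section{Proof of Theorem \ref{example}: the counterexample}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{example}]
We write $m=n-1$. A small parameter $\kappa=\kappa(n)\in(0,\frac14]$ will be fixed in Step 6. Until then, all constants depend only on $n$ and not on $\kappa$.

\step{Step 1. Outline of the construction}
We cut the complement of $Z\times[0,1]$ into thin vertical tubes and fold their walls onto one flat simplex, as in Alexander's construction of branched coverings \cite{A}. On both sides of each wall we open the folds into half-spaces, in the manner of the quasiregular sine mapping \cite{D,BE}. The resulting mapping $H$ grows towards the axis of each tube. As in Ball's example \cite{B2}, its distortion is controlled by the reciprocal of the relative distance to the axis.

Left alone, $H$ would be infinite on the axes. In an exponentially thin core we therefore redirect its growth along the axis, towards the top of the cube. This is cheap when $p<n-1$. Finally we multiply $H$ by a scalar factor which is almost constant in each tube but decays very quickly near $Z$.

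\step{Step 2. The tubes}
Let $\delta\colon[0,1]^m\to[0,1]$ be the distance to $Z$ in the maximum norm $|\cdot|_\infty$. Let $\mathcal Q$ be the family of maximal closed dyadic cubes $Q\subset[0,1]^m$ whose side satisfies $\ell(Q)\le\kappa\min_Q\delta^2$. These cubes have disjoint interiors and their union is $[0,1]^m\setminus Z$.

The function $\delta^2$ is $2$-Lipschitz. Maximality therefore gives $2\ell(Q)>\kappa(\delta(z)^2-4\ell(Q))$ for $z\in Q$, and so
\begin{equation}\label{size}
\tfrac13\kappa\,\delta(z)^2\le\ell(Q)\le\kappa\,\delta(z)^2\quad\text{for all }z\in Q .
\end{equation}
It follows that $\mathcal Q$ is locally finite outside $Z$, and that the sides of two intersecting cubes differ by a factor of at most $2$. Also
\begin{equation}\label{slow}
\Bigl|\frac1{\delta(z)}-\frac1{\delta(z')}\Bigr|\le\kappa\,\frac{|z-z'|_\infty}{\ell(Q)}\le1\quad\text{for all }z,z'\in Q .
\end{equation}
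We call $Q\times[0,1]$ a \emph{tube}. We denote the union of its lateral faces and its bottom by
$$
\Gamma_Q=(\partial Q\times[0,1])\cup(Q\times\{0\}).
$$

\step{Step 3. Folding the walls}
Cut each tube into dyadic $n$-cubes of side $\ell(Q)$, and let $\mathcal C$ be the family of all these cubes. For a point $x$ in their union, let $\ell(x)$ be the least side of a cube of $\mathcal C$ containing $x$. Let $F(x)$ be the relatively open face of the dyadic grid of mesh $\ell(x)$ that contains $x$.

We claim that $\ell$ is constant on $F(x)$. Any dyadic cube of side $\ell(x)$ that meets $F(x)$ contains it, so $\ell\le\ell(x)$ on $F(x)$. If a smaller cube of $\mathcal C$ met $F(x)$, then its ancestor of side $\ell(x)$ would contain $x$. Near $x$ this ancestor would be tiled by smaller cubes of $\mathcal C$, contrary to the definition of $\ell(x)$.

The sets $F(x)$, which we call \emph{cells}, thus form a partition. Each closed face of a cube of $\mathcal C$ is a finite union of cells, and the closure of each cell is such a face. We triangulate the cells by induction on the dimension, coning the boundary of each cell from its centre. Then $\Gamma_Q$ is a union of $m$-simplices. Each of them lies in one face of the tube, and its vertices are centres of cells of dimensions $0,1,\dots,m$.

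These simplices have vertices in $\frac14\ell(Q)\mathbb Z^n$ and diameter at most $\sqrt n\,\ell(Q)$. After scaling by $1/\ell(Q)$ and a translation, they belong to a finite list that depends only on $n$. In particular, $\Gamma_Q$ contains at most $C/\ell(Q)$ of them.

Fix a simplex $\Delta\subset\er^m$ with vertices $b_0,\dots,b_m$ and with $0$ in its interior. Let $\|\cdot\|$ be its Minkowski functional. We define a continuous map
$$
\xi\colon\bigcup_{Q\in\mathcal Q}\Gamma_Q\to\Delta
$$
by sending the centre of each $i$-dimensional cell to $b_i$ and extending affinely on simplices. It maps every $m$-simplex bijectively onto $\Delta$, and it maps all lower dimensional simplices into $\partial\Delta$.

To open the folds we use the bi-Lipschitz homeomorphisms
$$
R^\pm(y',s)=\bigl(y',\pm(s-\max\{1,\|y'\|\})\bigr)
$$
of $\er^m\times\er$. Their Jacobians are $\pm1$ a.e. For $b\in\Delta$ and $s\ge1$ we have
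\begin{equation}\label{glue}
R^+(sb,s)=R^-(sb,s)=(sb,0)\quad\text{if }s=1\text{ or }b\in\partial\Delta .
\end{equation}

\step{Step 4. Definition of $H$ in a tube}
Fix $Q\in\mathcal Q$ with centre $z_Q$, and put
$$
a=\tfrac12\ell(Q),\qquad L=\frac1a,\qquad\delta_Q=\delta(z_Q),\qquad r=\tfrac12e^{-1/(4\delta_Q)} .
$$
In Steps 4--6 we use the rescaled coordinates $(v,t)\in[-1,1]^m\times[0,L]$ given by $x=(z_Q+av,at)$. We use them for $\Gamma_Q$ and $\xi$ as well. By Step 3, the map $\xi$ is then $C$-bi-Lipschitz on each $m$-simplex of $\Gamma_Q$.

Write $\varrho=|v|_\infty$ and $v=\varrho\theta$. Define
\begin{equation}\label{taus}
(\tau,s)=
\begin{cases}
\Bigl(1+t,\ \dfrac1\varrho\Bigr)&\text{if }r\le\varrho\le1,\\[3mm]
\Bigl((1+t)\dfrac\varrho r,\ \dfrac{2+t-\tau}r\Bigr)&\text{if }0\le\varrho\le r .
\end{cases}
\end{equation}
The two formulas agree for $\varrho=r$. Moreover, $0\le\tau\le1+t$, and $s>1/r$ exactly when $\varrho<r$. Let
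$$
\gamma=\bigl(\min\{\tau,1\}\,\theta,\ (\tau-1)^+\bigr)=\bigl(\beta v,\ (\tau-1)^+\bigr),\qquad\text{where }\beta=\min\Bigl\{\frac{1+t}r,\frac1\varrho\Bigr\}.
$$
The point $\gamma$ lies on the bottom of the tube if $\tau\le1$, and on a lateral face if $\tau\ge1$. So $\Phi=(\gamma,s)$ is a Lipschitz map of the tube into $\Gamma_Q\times[1,\infty)$. It is injective: $\gamma$ determines $\tau$, and also $\theta$ if $\tau>0$, while $(\tau,s)$ determines $(\varrho,t)$ by \eqref{taus}.

A direct computation gives
$$
\det\frac{\partial(\tau,s)}{\partial(\varrho,t)}=
\begin{cases}\varrho^{-2}&\text{if }\varrho>r,\\ (1+t)r^{-2}&\text{if }\varrho<r .\end{cases}
$$
Let $\theta$ range over a facet of $[-1,1]^m$. Then $dv=\varrho^{m-1}\,d\theta\,d\varrho$, and the area element of $\Gamma_Q$ is $\min\{\tau,1\}^{m-1}\,d\theta\,d\tau$. Therefore
\begin{equation}\label{JPhi}
|J_\Phi|=\beta^{m-1}\det\frac{\partial(\tau,s)}{\partial(\varrho,t)}>0\quad\text{a.e.}
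\end{equation}
Once a face of $\Gamma_Q$ is oriented, $J_\Phi$ has a constant sign on its preimage under $\gamma$. For a lateral face this holds because $\theta$ stays in one facet and the determinant above is positive. For the bottom, the sign does not depend on the facet, because $v=\varrho\theta$ and $\beta v=\tau\theta$ are written in the same polar coordinates.

Hence, for each $m$-simplex $\sigma\subset\Gamma_Q$, we can choose the sign in
$$
H=R^\pm\bigl(s\,\xi(\gamma),\,s\bigr)\quad\text{on }\gamma^{-1}(\sigma)
$$
so that $J_H>0$ a.e.\ on $\gamma^{-1}(\sigma)$. Two different $m$-simplices meet only where $\xi\in\partial\Delta$, so $H$ is well defined and continuous by \eqref{glue}. It is a continuous selection from two Lipschitz mappings on a convex set, and so it is Lipschitz in the tube. For $\varrho=1$ we have $s=1$ and $\gamma=(v,t)$, and thus
\begin{equation}\label{wall}
H=(\xi,0)\quad\text{on }\partial Q\times[0,1].
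\end{equation}

\step{Step 5. Estimates of the derivative of $H$}
The map $(b,s)\mapsto(sb,s)$ has Jacobian $s^m$. By \eqref{JPhi} the chain rule applies a.e., and
$$
|H|\le Cs,\qquad|DH|\le C(s|D\gamma|+|\nabla s|),\qquad J_H\ge c\,s^m|J_\Phi| .
$$
For $\varrho>r$ we have $s=\beta=1/\varrho$ and $|D\gamma|\le C/\varrho$. Since $2m+1=2n-1$, we get
\begin{equation}\label{outer}
|H|\le C\varrho^{-1},\qquad|DH|\le C\varrho^{-2},\qquad J_H\ge c\,\varrho^{1-2n}\qquad\text{for }\varrho>r .
\end{equation}
For $\varrho<r$, both $s$ and $\beta$ lie between $1/r$ and $CL/r$. Also $|D\gamma|\le CL/r$ and $|\nabla s|\le CL/r^2$. Hence
\begin{equation}\label{core}
|H|\le CLr^{-1},\qquad|DH|\le CL^2r^{-2},\qquad J_H\ge c\,r^{1-2n}\qquad\text{for }\varrho<r .
\end{equation}

\step{Step 6. Definition of $f$ and the choice of $\kappa$}
In the tube we set
$$
f=\Lambda H,\qquad\text{where }\Lambda=\exp\Bigl(-\frac1{\delta\bigl(z_Q+a(2\varrho-1)^+\theta\bigr)}\Bigr).
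$$
The factor $\Lambda$ is constant on $\{\varrho\le\frac12\}$, and \eqref{slow} shows that $\log\Lambda$ is $C\kappa$-Lipschitz in $(v,t)$. On $\{\varrho>\frac12\}$ we have $|H|+|DH|\le C$ and $J_H\ge c$ by \eqref{outer}. Since
$$
Df=\Lambda\,(DH+H\otimes\nabla\log\Lambda),
$$
it follows that for small $\kappa$
\begin{equation}\label{compare}
|Df|\le C\Lambda|DH|\quad\text{and}\quad J_f\ge\tfrac12\Lambda^nJ_H\quad\text{a.e.\ in the tube.}
\end{equation}

Let $\sigma\subset\Gamma_Q$ be an $m$-simplex. On $\gamma^{-1}(\sigma)$ the mapping $H$ is a composition of injective maps. Thus $f$ is injective on $\gamma^{-1}(\sigma)\cap\{\varrho\le\frac12\}$. On $\gamma^{-1}(\sigma)\cap\{\varrho\ge\frac12\}$ we have $\Phi=((\theta,t),1/\varrho)$, so $H$ is $C$-bi-Lipschitz there. If $f(x)=f(x')$ for two points of this second set, then
$$
c|x-x'|\le|H(x)-H(x')|=|H(x)|\,\Bigl|1-\frac{\Lambda(x)}{\Lambda(x')}\Bigr|\le C\kappa|x-x'| ,
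$$
which forces $x=x'$ if $\kappa$ is small.

We now fix $\kappa=\kappa(n)$ so that this argument and \eqref{compare} are valid. Counting the simplices, we obtain
\begin{equation}\label{count}
\#\bigl(f^{-1}(y)\cap(Q\times[0,1])\bigr)\le \frac C{\ell(Q)}\quad\text{for all }y\in\rn .
\end{equation}

\step{Step 7. Verification of (i)--(iii)}
We return to the original coordinates $x=(z,x_n)$. By \eqref{wall}, we have $f(x)=e^{-1/\delta(z)}(\xi(x),0)$ on the lateral faces. This expression does not depend on the tube, so $f$ is well defined and locally Lipschitz outside $Z\times[0,1]$. We put $f=0$ on $Z\times[0,1]$.

From \eqref{size} and \eqref{slow} we get $L\le C\delta_Q^{-2}$ and $\Lambda\le Ce^{-1/\delta_Q}$. Rescaling multiplies derivatives by $L$. Hence \eqref{outer}--\eqref{compare} imply that a.e.\ in the tube
\begin{equation}\label{decay}
|f|+|Df|\le C\Lambda L^3r^{-2}\le C\delta_Q^{-6}e^{-1/(2\delta_Q)}\le Ce^{-1/(3\delta_Q)}\le Ce^{-1/(3\delta(z))} .
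\end{equation}
Thus $f$ is continuous on $[0,1]^n$ and has bounded derivative outside the closed set $Z\times[0,1]$, on which it vanishes. Consequently $f$ is Lipschitz, and $Df=0$ a.e.\ on $Z\times[0,1]$. Elsewhere $J_f>0$ a.e. This proves (i) and shows that $f$ has finite distortion.

The distortion is invariant under rescaling. By \eqref{outer}--\eqref{compare},
$$
K_O\le\frac C\varrho\quad\text{for }\varrho>r,\qquad K_O\le\frac{CL^{2n}}r\quad\text{for }\varrho<r .
$$
Let $0<p<m$. Then
$$
\int_{Q\times[0,1]}K_O^p\,dx\le C(n,p)\,a^nL\Bigl(\int_0^1\varrho^{m-1-p}\,d\varrho+L^{2np}r^{m-p}\Bigr)\le C(n,p)\,\ell(Q)^m,
$$
because $L^{2np}r^{m-p}\le C(n,p)\,\delta_Q^{-4np}e^{-(m-p)/(4\delta_Q)}$ is bounded. Summing over $Q\in\mathcal Q$ we see that $K_O\in L^p$. The claim about $K_I$ follows from \eqref{KK}, and (ii) is proved.

Finally, let $y\ne0$ and $\lambda=\log(e+1/|y|)$. If $f$ takes the value $y$ in $Q\times[0,1]$, then $1/\delta_Q\le C\lambda$ by \eqref{decay}. Hence $\ell(Q)\ge c\lambda^{-2}$ by \eqref{size}. There are at most $C\lambda^{2m}$ such cubes, and by \eqref{count} each of the corresponding tubes contains at most $C\lambda^2$ preimages of $y$. This gives (iii).
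\end{proof}

\section{Application to Calculus of Variations}\label{sec:calcvar}

In existence theory, the constraint $J_f>0$ a.e.\ is usually preserved in the limit because the energy blows up as $\det F\to0$, see \cite{B1}. It can also be obtained from bounds on the distortion combined with injectivity, as in Molchanova and Vodopyanov \cite{MV}. With Theorem \ref{main}, an $L^1$ bound on the inner distortion suffices by itself. The passage to the limit in the next proof is standard, compare \cite{GI}.

\begin{prop}\label{closed}
Let $\Omega\subset\rn$ be a bounded domain. Let $f_k$ be mappings of finite distortion such that $f_k\rightharpoonup f$ in $W^{1,n}(\Omega,\rn)$ and $\sup_k\int_\Omega K_I(f_k)<\infty$. Then either $f$ is constant, or $J_f>0$ a.e.\ and $K_I(f)\in L^1(\Omega)$.
\end{prop}

\begin{proof}
We may assume that $K_I(f_k)\,dx$ converges weakly-$*$ to a finite measure $\nu$. By the weak continuity of minors \cite{B1,Re}, we have $J_{f_k}\to J_f$ weakly-$*$ as measures, so $J_f\ge0$. We also have $\cof Df_k\rightharpoonup\cof Df$ in $L^{n/(n-1)}$. For $0\le\varphi\in C_c(\Omega)$, H\"older's inequality, \eqref{KK} and weak lower semicontinuity yield
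\begin{align*}
\int\varphi|Df|&\le\Bigl(\int\varphi\,d\nu\Bigr)^{\frac{n-1}n}\Bigl(\int\varphi J_f\Bigr)^{\frac1n},\\
\int\varphi|\cof Df|&\le\Bigl(\int\varphi\,d\nu\Bigr)^{\frac1n}\Bigl(\int\varphi J_f\Bigr)^{\frac{n-1}n}.
\end{align*}
Let $K\in L^1(\Omega)$ be the density of the absolutely continuous part of $\nu$. Differentiation gives $|Df|^n\le K^{n-1}J_f$ and $|\cof Df|^n\le KJ_f^{n-1}$ a.e. Thus $f$ has finite distortion and $K_I(f)\in L^1(\Omega)$, and Theorem \ref{main} applies.
\end{proof}

Let $\mathbf M(F)$ denote the vector of all minors of a matrix $F$, with $\det F$ as its last entry. We consider polyconvex densities $W(F)=G(\mathbf M(F))$, where $G$ is finite, nonnegative and convex on the open half-space in which the last entry is positive. We assume that
\begin{equation}\label{coercive}
W(F)\ge c\Bigl(|F|^n+\frac{|\cof F|^n}{(\det F)^{n-1}}\Bigr)-C\quad\text{whenever }\det F>0 .
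\end{equation}
The expression in parentheses is an example of such a density. It remains bounded on the matrices $\ep I$ as $\ep\to0$.

\begin{thm}
Let $\Omega\subset\rn$ be a bounded Lipschitz domain, let $\Gamma\subset\partial\Omega$ have positive surface measure, and let $W$ be as above. Let $f_0\in W^{1,n}(\Omega,\rn)$ satisfy $J_{f_0}>0$ a.e.\ and $\int_\Omega W(Df_0)<\infty$, and assume that its trace on $\Gamma$ is not constant. Then $\int_\Omega W(Df)$ attains its minimum in the class
$$
\{f\in W^{1,n}(\Omega,\rn):\ J_f>0\text{ a.e.},\ f=f_0\text{ on }\Gamma\}.
$$
Every minimizer is a local homeomorphism outside a relatively closed null set.
\end{thm}

\begin{proof}
By \eqref{coercive} and the Poincar\'e inequality, some minimizing sequence $f_k$ converges weakly in $W^{1,n}$ to a mapping $f$, and $\sup_k\int_\Omega K_I(f_k)<\infty$. Since $f=f_0$ on $\Gamma$, the limit is not constant. Hence $J_f>0$ a.e.\ by Proposition \ref{closed}.

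On each compact set $S\subset\Omega$ we have $\mathbf M(Df_k)\rightharpoonup\mathbf M(Df)$ in $L^1(S)$. For the nonnegative Jacobians this is a theorem of M\"uller \cite{Mu}. Since $\mathbf M(Df)$ lies a.e.\ in the open half-space where $G$ is continuous, the lemmas of Mazur and Fatou give $\int_SW(Df)\le\liminf_k\int_\Omega W(Df_k)$. Exhausting $\Omega$ by compact sets, we conclude that $f$ is a minimizer. The last assertion follows from \eqref{coercive} and Theorem \ref{main}.
\end{proof}

\end{document}
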